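\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cip}{\stackrel{\p}{\to}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[Optimal estimation under stochastic volatility]{Optimal estimation of path functionals under stochastic volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the supremum, the local time and integrated volatility functionals can be recovered from high frequency observations of a continuous semimartingale with hidden volatility. The models include partially observed elliptic diffusions and rough Volterra models, with leverage and a general adapted drift. Our lower bounds hold under each single law and for all estimators, without any regularity requirement. We show that, given the data, the unobserved pieces of the driving noise are close in total variation to independent Brownian bridges on any data-dependent set of intervals that is not too large. This yields efficient and feasible estimators of the supremum and the local time. We also prove a convolution theorem for volatility functionals, which shows that realised covariance is efficient in the presence of leverage, however rough the volatility.
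\end{abstract}

\maketitle

\section{Introduction}

Many targets of high frequency statistics belong to the observed path rather than to its law. Examples are the integrated volatility, the supremum and the local time. Limit theorems for estimators of such quantities are available in great generality \cite{JP}, but much less is known about what \emph{cannot} be achieved. For a random target $Q$, the answer is contained in the conditional law of $Q$ given the observations $(X_{i/n})_{0\le i\le n}$. This leads to the question studied here:
\begin{center}
\emph{What is this conditional law when the volatility of $X$ is hidden\\ and is correlated with $X$?}
\end{center}

Ivanovs and Podolskij \cite{IP} found the optimal estimators of the supremum of Brownian and stable motions, building on \cite{AGP,Iv}, and of Brownian local and occupation times. Stable local times were added in \cite{AJP}. These works use the fact that the pieces of a L\'evy path are independent given the data. In \cite[Rem.~2]{IP} it is conjectured that the Brownian local time estimator remains efficient for continuous SDEs, beyond the class of statistics considered in \cite{Ja}. For the supremum of a diffusion, the rate of the sample maximum on a randomly shifted grid is studied in \cite{Th}.

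For volatility functionals the main lower bound is the convolution theorem of Cl\'ement, Delattre and Gloter \cite{CDG}; see also \cite{RSW}. In \cite{CDG} the hidden factor may be a rather general It\^o process, but it must be independent of the Brownian motion driving $X$. This rules out the usual models with leverage. Jacod and Rosenbaum \cite{JR} construct estimators attaining that bound, and they describe a general theory of optimality as out of reach.

The aim of this paper is to provide such a theory for a class of stochastic Volterra models, which contains the standard Markovian and rough volatility models. An index $H\in(0,1/2)$ bounds the roughness of the volatility; for Markovian models any such $H$ can be used. We prove the following.
\begin{itemize}
\item Given the data, the bridges of the driving noise over any $n^{2H-\gamma}$ intervals, $\gamma>0$, are asymptotically independent Brownian bridges in total variation. The intervals may be chosen after seeing the data (Theorem~\ref{thm:bridge}).
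\item The conditional law of the supremum is asymptotically given by an explicit formula that involves the data only (Theorem~\ref{thm:sup}).
\item For $H>1/4$ the conditional law of the local time is asymptotically normal, centred at a feasible statistic (Theorem~\ref{thm:loc}). In particular, the conjecture of \cite{IP} holds for smooth diffusion coefficients.
\item Integrated volatility functionals obey a convolution theorem, with leverage and for every $H$ (Theorem~\ref{thm:vol}).
\end{itemize}
These are not minimax statements. They hold under each law in the class, also for a statistician who knows that law, and so they exclude superefficiency altogether. No result of this kind can hold for all It\^o semimartingales, see \S\ref{sec:comments}.

With leverage and memory there is no usable likelihood, and the pieces of the path are dependent given the data. We therefore work on Wiener space and construct perturbations of the noise that leave \emph{every observation exactly unchanged} (Lemma~\ref{lem:lift}). Integration by parts along them gives Stein equations for the conditional law. Several ingredients have precedents. Malliavin calculus was brought to efficiency problems for diffusions by Gobet \cite{Go}, and its combination with Stein's method is the subject of \cite{NP}. Rosa \cite{Ro} derives Bernstein--von Mises theorems from Stein's method and divergences of vector fields, in dominated models. A comparison with locally Gaussian models by contiguity appears in \cite{MZ}, and the use of a Poisson equation for local times goes back at least to \cite{Ja}.

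\bigskip
The model and the bridge theorem are presented in \S\ref{sec:model}. Supremum and local time are treated in \S\ref{sec:path}, and volatility functionals in \S\ref{sec:vol}. The assumptions are discussed in \S\ref{sec:comments}. Appendix~\ref{app:A} develops the integration by parts and proves the bridge theorem, while Appendices~\ref{app:B} and~\ref{app:C} contain the remaining proofs.

\section{The path between the observations}\label{sec:model}

\subsection{The model}
We observe, at the times $t_i=i/n$, the first $d$ coordinates $X$ of an $\R^{d_1}$-valued process $Z$ satisfying
\begin{equation}\label{eq:model}
\D Z_t=b_t\,\D t+a(Y_t)\,\D B_t,\qquad Y_t=y_0(t)+\int_0^tK(t-s)\,\D Z_s,\qquad t\in[0,1].
\end{equation}
Here $B$ is a $d_1$-dimensional Brownian motion, $Y$ takes values in $\R^{d_2}$, and $Z_0$ and $y_0$ are deterministic. The following is assumed throughout, for some $H\in(0,1/2)$.
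\begin{itemize}
\item[(A1)] The drift $b$ is progressively measurable and $\int_0^1|b_t|^2\D t<\infty$ a.s.
\item[(A2)] The matrix function $a$ is smooth and bounded together with all its derivatives. It is lower triangular, with diagonal entries bounded below by a positive constant.
\item[(A3)] The function $y_0$ is $H$-H\"older, and the matrix kernel $K\in C^1(0,1]$ satisfies $|K(t)|\le Ct^{H-1/2}$ and $|K'(t)|\le Ct^{H-3/2}$.
\end{itemize}
Triangularity is only a choice of square root. We write $\sigma$ for the upper left $d\times d$ block of $a$, and $c=\sigma\sigma^\top$, $\sigma_t=\sigma(Y_t)$, $c_t=c(Y_t)$. Thus $c_t$ is the spot covariance of $X$.

All the limit statements below can be localised. It suffices that for each $\ep>0$ the process $Z$ coincides, with probability at least $1-\ep$, with a process satisfying the assumptions. The following examples are therefore covered.
\begin{itemize}
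\item[(i)] Elliptic diffusions with smooth diffusion coefficient: take $K$ to be the identity and $Y=Z$. This includes scalar SDEs, log-normal volatility models and, under the Feller condition, the Heston model, with any correlation in $(-1,1)$.
\item[(ii)] The rough Bergomi model \cite{BFG}. Here $Z=(X,M)$, where $M$ is a Brownian motion having correlation $\rho\in(-1,1)$ with the one driving $X$, and $\log\sigma_t=y_0(t)+\eta\int_0^t(t-s)^{H-1/2}\D M_s$ with $\eta>0$.
\item[(iii)] Models in which the volatility also depends on weighted averages $\int_0^t K(t-s)\D X_s$ of past returns.
\end{itemize}

We put $J_i=(t_{i-1},t_i]$, $\Delta_iZ=Z_{t_i}-Z_{t_{i-1}}$ and
\[\A_n=\sigma(X_{t_0},\dots,X_{t_n})\subset\G_n=\sigma(Z_{t_0},\dots,Z_{t_n}).\]
An \emph{estimator} is any $\A_n$-measurable random variable. It may depend on the law of $Z$.

\subsection{The bridge theorem}
Let $W=\int_0^\cdot a(Y_t)^{-1}\D Z_t$, which equals $B$ when $b=0$. The first coordinate of $Z$ is driven by $W^1$ alone. Define
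\[\xi_i=\sqrt n\,\Delta_iW,\qquad \beta_i(t)=\sqrt n\,\big(W^1_{t_{i-1}+t/n}-W^1_{t_{i-1}}\big)-t\xi_i^1,\quad t\in[0,1].\]
Let $\widetilde\beta_1,\widetilde\beta_2,\dots$ be independent standard Brownian bridges, independent of everything else. The path $\beta_i$ affects all later observations through the volatility, so the data do carry information about it. Our first result bounds this information.

\begin{theorem}\label{thm:bridge}
Let $\gamma>0$, and let $I\subset\{1,\dots,n\}$ be a $\G_n$-measurable random set with at most $\nu$ elements. If $b=0$, then the total variation distance between the laws of
\[\big((Z_{t_i})_{i\le n},(\beta_i)_{i\in I}\big)\qquad\text{and}\qquad\big((Z_{t_i})_{i\le n},(\widetilde\beta_i)_{i\in I}\big)\]
is at most $C\sqrt\nu\,n^{-H+\gamma}$, where $C$ does not depend on $n$, $\nu$ or $I$. For a general drift the distance tends to $0$ provided that $\nu\le n^{2H-\gamma}$.
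\end{theorem}

The supremum is decided on about $\log n$ intervals and the local time on about $\sqrt n$ intervals. This is the origin of the condition $H>1/4$ in the latter case.

\subsection{Convolution bounds}
Let $Q$, $N_n$ and $\Sigma\geq 0$ be functionals of the path of $X$. We say that $Q$ satisfies the \emph{convolution bound} $(r_n,N_n,\Sigma)$ if, for all $s,\lambda\in\R$ and all integrable random variables $\Psi$,
\begin{equation}\label{eq:CB}
\sup_{T_n,G}\Big|\e\Big[\Psi\,G\,e^{\ii\lambda R_n}\big(e^{\ii sN_n}-e^{-s^2\Sigma/2}\big)\Big]\Big|\to0,\qquad R_n:=r_n(T_n-Q)-N_n.
\end{equation}
The supremum runs over all estimators $T_n$ and all $\A_n$-measurable complex $G$ with $|G|\le1$. Let $\mathcal N$ denote a standard normal variable independent of everything else. Then \eqref{eq:CB} has the following consequences.
\begin{itemize}
\item[(a)] $N_n\to\sqrt\Sigma\,\mathcal N$ stably, and $\e[e^{\ii sN_n}|\A_n]\cip e^{-s^2\Sigma/2}$.
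\item[(b)] Every stable limit of $r_n(T_n-Q)$ can be written as $\sqrt\Sigma\,\mathcal N+R$, with $\mathcal N$ independent of $(Z,R)$.
\item[(c)] For all estimators $T_n$ and every continuous non-decreasing loss $\ell\ge0$,
\[\liminf_{n\to\infty}\e\,\ell(r_n|T_n-Q|)\ge\e\,\ell(\sqrt\Sigma\,|\mathcal N|).\]
\end{itemize}
For (a) take $\lambda=0$, and note that $\Sigma$ is a limit in probability of $\A_n$-measurable variables. For (b) pass to a subsequence along which $(N_n,R_n)$ converges stably. For (c) let $f$ be smooth, even, compactly supported and non-increasing on $\R_+$. Fourier inversion and \eqref{eq:CB} with $\lambda=s$ give
\[\e f(N_n+R_n)=\e f(\sqrt\Sigma\,\mathcal N+R_n)+o(1)\le\e f(\sqrt\Sigma\,\mathcal N)+o(1),\]
and (c) follows by approximating $\ell$ from below. An estimator with $R_n\cip0$ is called \emph{efficient}. By (a), the conditional law of $Q$ given the data is then asymptotically normal with centre $T_n$ and variance $\Sigma/r_n^2$.

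\section{Optimal estimation of supremum and local time}\label{sec:path}

In this section $d=1$. Hidden coordinates are allowed but not required. We estimate the spot volatility by
\[\widehat\sigma_i^2=\frac1k\sum_{j=i-k}^{i-1}n(\Delta_jX)^2,\qquad k=\lceil n^{1/3}\rceil,\]
where the summands with $j\le0$ are set to $1$.

\subsection{Supremum}
Let $\overline X_t=\sup_{s\le t}X_s$ and $M_n=\max_iX_{t_i}$. Define the distribution function
\[\widehat F_n(x)=\prod_{i=1}^n\Big(1-\exp\big(-2n(x-X_{t_{i-1}})(x-X_{t_i})/\widehat\sigma_i^2\big)\Big),\qquad x\ge M_n,\]
with $\widehat F_n(x)=0$ for $x<M_n$. This is the Brownian formula of \cite{IP} with local volatility estimates inserted.

\begin{theorem}\label{thm:sup}
For every $H\in(0,1/2)$,
\[\sup_{x\in\R}\big|\p(\overline X_1\le x\,|\,\A_n)-\widehat F_n(x)\big|\cip0.\]
\end{theorem}

The quantiles of $\widehat F_n$ therefore give confidence intervals with asymptotically exact conditional coverage. Moreover, let $\ell_n:\R_+\to[0,1]$ be any non-decreasing losses, and let $T_n$ minimise $t\mapsto\int\ell_n(|t-x|)\,\D\widehat F_n(x)$ up to $o(1)$. Since the integrand has total variation at most $2$ in $x$, the risk of $T_n$ is within $o(1)$ of the smallest risk attainable with full knowledge of the model.

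\subsection{Local time}
Fix $x\in\R$ and let $L_t=\lim_{\ep\downarrow0}(2\ep)^{-1}\int_0^t1_{\{|X_s-x|<\ep\}}\D s$. Let $\varphi$ and $\overline\Phi$ be the standard normal density and tail function, and put
\[g(y,z)=\frac{\overline\Phi(|y|+|z-y|)}{\varphi(z)},\qquad g_s(y,z)=\frac1s\,g\Big(\frac ys,\frac zs\Big).\]
We use two facts from \cite[Lem.~2 and Thm.~3]{IP}. If $\Lambda(y)$ is the local time at $y$ of a standard Brownian motion $B^1$ on $[0,1]$, then $\e[\Lambda(y)|B^1_1=z]=g(y,z)$, and
\[v^2:=\int_\R\e\big[(\Lambda(y)-g(y,B^1_1))^2\big]\D y=2\,\frac{3\log(1+\sqrt2)-\sqrt2}{3\sqrt\pi}.\]
Our estimator is
\[\widehat L_n=\frac1{\sqrt n}\sum_{i=1}^ng_{\widehat\sigma_i}\big(\sqrt n(x-X_{t_{i-1}}),\sqrt n\,\Delta_iX\big).\]

\begin{theorem}\label{thm:loc}
If $H>1/4$, then $L_1$ satisfies the convolution bound with
\[r_n=n^{1/4},\qquad N_n=n^{1/4}(\widehat L_n-L_1),\qquad \Sigma=v^2\int_0^1\frac{\D L_t}{\sigma_t}.\]
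In particular, $\widehat L_n$ is efficient.
\end{theorem}

\begin{remark}\rm
For $\D X_t=\mu(X_t)\D t+\sigma(X_t)\D B_t$ with smooth $\sigma>0$ we get $\Sigma=v^2L_1/\sigma(x)$. This is the asymptotic variance of the statistic discussed in \cite[Rem.~2]{IP}, which is thus efficient among all estimators, as conjectured there. For stochastic volatility it is notable that $\widehat\sigma_i$ converges much more slowly than $n^{-1/4}$ and yet does not affect the limit.
\end{remark}

\section{Optimal estimation of volatility functionals}\label{sec:vol}

Now $d\geq 1$ is arbitrary. Consider
\[Q=\int_0^1f(c_t)\,\D t,\]
where $f$ is a smooth function on the positive definite matrices. Its gradient $\nabla f$ is taken symmetric, and $\langle\cdot,\cdot\rangle$ is the trace inner product. We write $c'(y)[u]$ for the derivative of $c$ at $y$ in the direction $u$. We need to assume that the volatility is really hidden.
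\begin{itemize}
\item[(N)] There is a set of indices $l>d$ for which the $l$th column of $K$ equals $K_l(t)u_l$, where $u_l\in\R^{d_2}$ and the scalar kernel $K_l$ does not vanish identically on any interval $(0,\ep)$. For every $y$, the corresponding matrices $c'(y)[u_l]$ span the symmetric $d\times d$ matrices.
\end{itemize}
For $d=1$ this asks that the volatility be strictly monotone in one hidden factor, with non-zero derivative. It holds in the Heston, log-normal and rough Bergomi models above.

\begin{theorem}\label{thm:vol}
Assume {\rm(N)}. For every $H\in(0,1/2)$, $Q$ satisfies the convolution bound with $r_n=\sqrt n$ and
\begin{gather*}
N_n=\sqrt n\sum_{i=1}^n\Big\langle\nabla f(c_{t_{i-1}}),\ \Delta_iX\,\Delta_iX^\top-\int_{J_i}c_t\,\D t\Big\rangle,\\
\Sigma=2\int_0^1{\rm tr}\big[(\nabla f(c_t)\,c_t)^2\big]\D t.
\end{gather*}
\end{theorem}

For linear $f$ and $T_n=f(\sum_i\Delta_iX\Delta_iX^\top)$ we have $R_n=0$. Hence realised covariance is efficient in every model satisfying (A1)--(A3) and (N). When $d=1$, the conditional law of $\int_0^1\sigma_t^2\D t$ given the data is asymptotically normal, centred at the realised variance, with variance $2n^{-1}\int_0^1\sigma_t^4\D t$. Knowing the leverage and the dynamics of the volatility brings no first order gain. For general $f$, the estimators of \cite[Thm.~3.2]{JR} converge stably to $\sqrt\Sigma\,\mathcal N$ under the assumptions made there, which include that $c_t$ is an It\^o semimartingale. They thus attain our bound.

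\section{Comments on the assumptions}\label{sec:comments}

Some restriction on the way volatility depends on the past is unavoidable. Let $\sigma_t=1$ for $t\le1/2$, and afterwards $\sigma_t^2=1+(t-1/2)L_{1/2}/(1+L_{1/2})$. Then $X=\int\sigma\,\D B$ has Lipschitz volatility, but the realised variance over $[1/2,1]$ recovers $L_{1/2}$ at rate $\sqrt n$, far faster than $n^{1/4}$. Condition (N) cannot be dropped either. If $\sigma_t$ is a known smooth function of $X_t$, then a Riemann sum estimates $Q$ with an error $o_\p(n^{-1/2})$.

We do not treat jumps, observation noise or occupation times, and we do not know whether Theorem~\ref{thm:loc} persists for $H\le1/4$.

\appendix
\section{Integration by parts with fixed observations}\label{app:A}

Constants $C$ may depend on the model and on the order of the moments involved, and $n$ is taken large. We write $\|\cdot\|_p$ for the $L^p$ norm, always with $p\ge2$.

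\subsection{Reductions}\label{sec:red}
Each limit statement will be proved in the form $\sup_G|\e[\Psi GU_n]|\to0$. Here $U_n$ is uniformly bounded, $G$ ranges over functions of the observations bounded by $1$, and $\Psi$ is a fixed integrable variable. Such statements survive localisation, and also equivalent changes of measure, since the density can be absorbed in $\Psi$. Stopping $b$ and applying Girsanov's theorem, we may thus assume that $b=0$. Then $W$ is a Brownian motion with natural filtration $(\F_t)$, and we may take $\Psi$ measurable with respect to $\F_1=\sigma(Z)$.

By $L^1$ approximation it suffices to treat $\Psi=\psi(Z_{s_1},\dots,Z_{s_m})$ with $\psi$ smooth and compactly supported. By path continuity we may replace it by the variable $\Psi_n$ obtained on moving each $s_j$ to a nearest grid point. As $\Psi_n$ is $\G_n$-measurable, we can take $\Psi=1$ whenever $G$ is allowed to be $\G_n$-measurable. In particular, the second claim of Theorem~\ref{thm:bridge} follows from the first.

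\subsection{Calculus on one interval}
We use the Malliavin derivative $D$, the norms $\|\cdot\|_{m,p}$ and the algebra $\mathbb D^\infty$ as in \cite{Nu}, and write $\partial_eF=\langle DF,e\rangle_{L^2}$. By (A3),
\begin{equation}\label{eq:K}
\int_0^h|K(t)|^2\D t+\int_0^{1-h}|K(t+h)-K(t)|^2\D t\le Ch^{2H}.
\end{equation}
For adapted $A$ one has $\|\int A\,\D W\|_{m,p}^2\le C\int\|A_s\|_{m,p}^2\D s$. Picard iteration, with induction on $m$, therefore gives in the usual way
\begin{equation}\label{eq:sob}
\sup_t\big(\|Z_t\|_{m,p}+\|Y_t\|_{m,p}\big)<\infty,\qquad\|Y_t-Y_s\|_{m,p}\le C|t-s|^H,
\end{equation}
and the equations may be differentiated term by term.

Let $\nabla_jF$ be the row vector of the derivatives $\partial_eF$, where $e$ is $\sqrt n\,1_{J_j}$ times a coordinate vector. This is the gradient with respect to $\xi_j$. A \emph{field} is a sequence $w=(w_j)_{j\le n}$ of $\F_{t_j}$-measurable $\R^{d_1}$-valued variables in $\mathbb D^\infty$. Put
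\[\partial_wF=\sum_j(\nabla_jF)w_j,\quad\delta(w)=\sum_j(w_j\cdot\xi_j-{\rm tr}\,\nabla_jw_j),\quad[w]_p=\Big(\sum_j\|w_j\|_p^2\Big)^{1/2},\]
and $\nabla w=(\nabla_jw_j)_j$. Gaussian integration by parts shows that the summands of $\delta(w)$ are martingale differences. Together with Burkholder's inequality it gives
\begin{equation}\label{eq:ibp}
\e[\partial_wF]=\e[F\delta(w)],\qquad\|\delta(w)\|_p\le C([w]_{2p}+[\nabla w]_p).
\end{equation}

In this appendix $\ep=n^{-H}$, $z_j=\sqrt n\,\Delta_jZ$, $a_j=a(Y_{t_{j-1}})$ and $a_j'=a'(Y_{t_{j-1}})$. Fix $j$, write $\nabla=\nabla_j$, and let $|\cdot|_p$ be the conditional $L^p$ norm given $\F_{t_{j-1}}$. For adapted $A$ and $t\in J_j$ define
\[\K A_t=\int_{t_{j-1}}^tK(t-s)A_s\D W_s,\qquad\K'A_t=\sqrt n\int_{t_{j-1}}^tK(t-s)A_s\D s.\]
The Burkholder, Minkowski and Cauchy--Schwarz inequalities give
\[|\K A_t|_p^2+|\K'A_t|_p^2\le C\int_{t_{j-1}}^t|K(t-s)|^2|A_s|_p^2\,\D s.\]
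By \eqref{eq:K}, both operators have norm at most $C\ep$ with respect to ${\rm ess\,sup}_t|A_t|_p$ and with respect to $|A|_{p,*}=(n\int_{J_j}|A_t|_p^2\D t)^{1/2}$. The same holds for the unconditional norm $\|A\|_{p,*}=(n\int_{J_j}\|A_t\|_p^2\D t)^{1/2}$. Thus the solution of $A=A^0+\K(a'(Y)[A])$ is given by a Neumann series, and in each of these norms it differs from $A^0$ by at most $C\ep$ times the norm of $A^0$.

On $J_j$ we have $Y=\overline Y^j+\K a(Y)$, where $\overline Y^j_t=y_0(t)+\int_0^{t_{j-1}}K(t-s)\D Z_s$ is $\F_{t_{j-1}}$-measurable. Hence $\nabla Y=\K'a(Y)+\K(a'(Y)[\nabla Y])$. Differentiating once more, we find that for a.e.\ $t\in J_j$
\begin{equation}\label{eq:block}
|Y_t-\overline Y^j_t|_p+|\nabla Y_t|_p+|\nabla^2Y_t|_p\le C\ep.
\end{equation}
Consider the matrix
\[\Gamma_j=\nabla z_j=n\int_{J_j}a(Y_s)\D s+\sqrt n\int_{J_j}a'(Y_s)[\nabla Y_s]\D W_s.\]
With $\overline a_j=n\int_{J_j}a(\overline Y^j_s)\D s$, it follows from \eqref{eq:block} and \eqref{eq:sob} that
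\begin{equation}\label{eq:Gamma}
|\Gamma_j-\overline a_j|_p+|\nabla\Gamma_j|_p\le C\ep,\qquad\|\Gamma_j-a_j\|_p\le C\ep.
\end{equation}
The closed convex hull $\mathcal C$ of the range of $a$ contains $\overline a_j$, and by (A2) it is a compact set of invertible matrices. Choose smooth $[0,1]$-valued functions $\chi,\chi_0$, equal to $1$ near $\mathcal C$, such that $\chi$ has compact support in the invertible matrices and $\chi=1$ on the support of $\chi_0$. Put $\Xi=\prod_j\chi_0(\Gamma_j)$. By \eqref{eq:Gamma}, the conditional probability that $\Gamma_j$ leaves a given neighbourhood of $\mathcal C$ is $O(n^{-m})$ for all $m$. Also $\|D\Gamma_j\|_p\le C\sqrt n$ by \eqref{eq:sob}. Therefore
\begin{equation}\label{eq:cut}
|1-\chi(\Gamma_j)|_p+\|1-\Xi\|_p+\|D\Xi\|_p\le Cn^{-m}\qquad\text{for all }m.
\end{equation}

\subsection{Prescribing the motion of the observations}
The next lemma produces a perturbation of the noise under which the increments $z_j$ move with exactly prescribed velocities. It also shows that this perturbation is close to what an Euler scheme would suggest.

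\begin{lemma}\label{lem:lift}
Let $q$ be a field, and put
\[h_j=\frac1{\sqrt n}\sum_{l<j}K(t_j-t_l)q_l,\qquad w_j^\circ=a_j^{-1}\big(q_j-a_j'[h_j]\xi_j\big).\]
There is a field $w$ such that $\partial_wz_j=q_j$ for all $j$ on $\{\Xi\ne0\}$, and
\begin{multline*}
[w-w^\circ]_p+[\nabla(w-w^\circ)]_p+\Big(n\sum_j\int_{J_j}\|\partial_wY_t-h_j\|_p^2\,\D t\Big)^{1/2}\\
\le Cn^{-H}\big([q]_{2p}+[\nabla q]_{2p}+[h]_{2p}\big).
\end{multline*}
\end{lemma}

\begin{proof}
\emph{Construction.} Given $w_1,\dots,w_{j-1}$, define for $t\in J_j$
\[V_t=\sum_{l<j}(\nabla_lY_t)w_l,\qquad\phi_j(t)=\sum_{l<j}(\nabla_l\overline Y^j_t)w_l,\qquad P_j=\sum_{l<j}(\nabla_lz_j)w_l.\]
The $w_l$ and $\phi_j$ are $\F_{t_{j-1}}$-measurable. Hence
\begin{gather*}
V=\phi_j+\K(a'(Y)[V]),\qquad P_j=\sqrt n\int_{J_j}a'(Y_s)[V_s]\D W_s,\\
\nabla V=\K'(a'(Y)[V])+\K\big(a''(Y)[V,\nabla Y]+a'(Y)[\nabla V]\big).
\end{gather*}
Set $w_j=\chi(\Gamma_j)\Gamma_j^{-1}(q_j-P_j)$. Since $\partial_wz_j=P_j+\Gamma_jw_j$,
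\begin{equation}\label{eq:left}
\partial_wz_j-q_j=(1-\chi(\Gamma_j))(P_j-q_j),
\end{equation}
which vanishes on $\{\Xi\ne0\}$.

\emph{Estimates on $J_j$.} Let
\[x_j=\|\phi_j-h_j\|_{p,*},\qquad\overline x_j=x_j+\|q_j\|_{2p}+\|\nabla q_j\|_{2p}+\|h_j\|_{2p}.\]
The variable $\phi_j^*=(n\int_{J_j}|\phi_j(t)|^2\D t)^{1/2}$ satisfies $\|\phi_j^*\|_p\le\overline x_j$ by Minkowski's inequality. The equations above and \eqref{eq:block} give, for every $r\ge2$,
\begin{equation}\label{eq:V}
|V|_{r,*}+|P_j|_r\le C\phi_j^*,\quad|\nabla V|_{r,*}\le C\ep\phi_j^*,\quad\|V-h_j\|_{p,*}\le x_j+C\ep\overline x_j.
\end{equation}
By the conditional H\"older inequality, for any random matrix $U$ and any constant $u$,
\begin{equation}\label{eq:rule}
|U|_{2p}\le u\quad\Longrightarrow\quad\|U(q_j-P_j)\|_p\le Cu\,\overline x_j.
\end{equation}
Next, $\nabla P_j$ is the sum of $n\int_{J_j}a'(Y_s)[V_s]\D s$ and of the integral
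\[\sqrt n\int_{J_j}\big(a''(Y_s)[V_s,\nabla Y_s]+a'(Y_s)[\nabla V_s]\big)\D W_s,\]
whose conditional norm is at most $C\ep\phi_j^*$. Using \eqref{eq:V} and $\|a'(Y_s)-a_j'\|_{2p}\le C\ep$, we obtain
\[\|P_j-a_j'[h_j]\xi_j\|_p+\|\nabla P_j-a_j'[h_j]\|_p\le C(x_j+\ep\overline x_j).\]
The map $\Gamma\mapsto\chi(\Gamma)\Gamma^{-1}$ is smooth, has compact support and sends $a_j$ to $a_j^{-1}$. Moreover $\partial_wY=V+(\nabla Y)w_j$ on $J_j$. Thus \eqref{eq:block}, \eqref{eq:Gamma} and \eqref{eq:rule} yield
\begin{equation}\label{eq:local}
\|w_j-w_j^\circ\|_p+\|\nabla(w_j-w_j^\circ)\|_p+\|\partial_wY-h_j\|_{p,*}\le C(x_j+\ep\overline x_j).
\end{equation}

\emph{The recursion.} For $j<i$, $t\in J_i$ and $s\in J_j$ put $k_{ij}(t,s)=K(t-s)-K(t_i-t_j)$. By (A3),
\begin{equation}\label{eq:kij}
\sup_{s\in J_j}\int_{J_i}|k_{ij}(t,s)|^2\D t\le C\ep^2(i-j)^{2H-3};
\end{equation}
use the bound on $K$ when $i-j=1$, and the bound on $K'$ otherwise. For $t\in J_i$,
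\[\phi_i(t)-h_i=\sum_{j<i}\Big(\partial_w\int_{J_j}k_{ij}(t,s)\D Z_s+\frac{K(t_i-t_j)}{\sqrt n}(\partial_wz_j-q_j)\Big).\]
The second term in the bracket has norm at most $Cn^{-3}\overline x_j$, by \eqref{eq:left}, \eqref{eq:cut} and \eqref{eq:rule}. The first equals
\[\int_{J_j}k_{ij}(t,s)a'(Y_s)[V_s]\D W_s+U(t)w_j,\qquad U(t)=\nabla_j\int_{J_j}k_{ij}(t,s)\D Z_s,\]
with $V$ referring to $J_j$. Here $|U(t)|_{2p}^2\le C\int_{J_j}|k_{ij}(t,s)|^2\D s$ by \eqref{eq:block}. By \eqref{eq:rule}, the squared $L^p$ norm of this term is at most
\[C\int_{J_j}|k_{ij}(t,s)|^2\big(\|V_s\|_p^2+\overline x_j^2\big)\D s.\]
Integrating over $t\in J_i$ and using \eqref{eq:kij} and \eqref{eq:V}, we arrive at
\[x_i\le C\ep\sum_{j<i}(i-j)^{H-3/2}\,\overline x_j.\]
The weights are summable because $H<1/2$. Young's inequality gives $\|x\|_{\ell^2}\le C\ep\|\overline x\|_{\ell^2}$, and for large $n$ the contribution of $x$ to the right side can be absorbed. Now sum the squares of \eqref{eq:local}.
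\end{proof}

\subsection{Proof of Theorem~\ref{thm:bridge}}
Let $\mathcal E_i$ be the Haar system of mean zero functions on $J_i$, normalised in $L^2$ and multiplied by the first coordinate vector. It has $2^m$ elements whose support has length $\ell=2^{-m}/n$, for each $m\ge0$. The variables $\eta_e=\int e\cdot\D W$, $e\in\mathcal E_i$, are independent standard normal and generate $\sigma(\beta_i)$. Note that $\nabla_j\eta_e=0$ for all $j$.

\emph{Step 1: the effect of one direction.} Fix $e\in\mathcal E_i$ with support $(s_0,s_0+\ell]$, so that $\|e\|_{L^1}=\sqrt\ell$. Then $A=\partial_eY$ solves
\[A_t=A^0_t+\int_0^tK(t-s)a'(Y_s)[A_s]\D W_s,\qquad A_t^0=\int_0^tK(t-s)a(Y_s)e(s)\D s.\]
Write $a(Y_s)=a(Y_{s_0})+(a(Y_s)-a(Y_{s_0}))$, and use $\int e=0$, \eqref{eq:K} and \eqref{eq:sob}. This gives
\[\int_0^1\|A^0_t\|_{1,p}^2\D t+\Big\|\int a(Y_s)e(s)\D s\Big\|_{1,p}^2\le C\ell^{1+2H}.\]
Integrate the inequality $\|A_t\|_p^2\le C\|A_t^0\|_p^2+C\int_0^t|K(t-s)|^2\|A_s\|_p^2\D s$ against $e^{-\lambda t}$ with $\lambda$ large. We get $\int_0^1\|A_t\|_p^2\D t\le C\ell^{1+2H}$. On $J_j$, the derivative $\nabla_jA$ solves the same equation as $\nabla V$ above, with $A$ in place of $V$ and the additional term $\nabla_jA^0$. Hence also $\sum_j\int_{J_j}\|\nabla_jA_t\|_p^2\D t\le C\ell^{1+2H}$.

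Now consider the field
\[q_j=-\partial_ez_j=-\sqrt n\int_{J_j}a'(Y_s)[A_s]\D W_s-1_{\{j=i\}}\sqrt n\int a(Y_s)e(s)\D s.\]
The preceding bounds give $[q]_p^2+[\nabla q]_p^2\le Cn\ell^{1+2H}$ for every $p$. The $q_j$ with $j\ne i$ are martingale differences, so that
\[\|h_j\|_p^2\le\frac Cn\sum_{l<j}|K(t_j-t_l)|^2\|q_l\|_p^2,\]
and thus $[h]_p\le C[q]_p$. Let $w^e$ be the field given by Lemma~\ref{lem:lift}. The lemma and \eqref{eq:ibp} imply
\begin{equation}\label{eq:we}
[w^e]_p^2+\|\delta(w^e)\|_p^2\le Cn\ell^{1+2H}.
\end{equation}
The sum of the right side over $e\in\mathcal E_i$ is $C\sum_m(2^{-m}/n)^{2H}\le Cn^{-2H}$.

\emph{Step 2: integration by parts.} Put
\[\rho_e=\Xi\,\delta(w^e)-\partial_e\Xi-\partial_{w^e}\Xi,\qquad\rho^{(i)}=\Big(\sum_{e\in\mathcal E_i}\rho_e^2\Big)^{1/2}.\]
By Bessel's inequality, \eqref{eq:cut} and \eqref{eq:we}, we have $\|\rho^{(i)}\|_p\le Cn^{-H}$. Hence
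\begin{equation}\label{eq:rho}
\e\max_{i\le n}\rho^{(i)}\le Cn^{1/p-H}.
\end{equation}
Let $G$ be a smooth function of $(z_j)_{j\le n}$ and $u$ a smooth function of finitely many Haar coefficients, both bounded together with their derivatives. By construction $(\partial_e+\partial_{w^e})G=0$ on $\{\Xi\ne0\}$, and $\partial_{w^e}u=0$. Integrating $(\partial_e+\partial_{w^e})(\Xi Gu)$ by parts we find
\begin{equation}\label{eq:stein}
\e[\Xi G(\partial_eu-\eta_eu)]=\e[Gu\rho_e].
\end{equation}
No derivative of $G$ appears, so \eqref{eq:stein} extends to all bounded $\G_n$-measurable $G$.

\emph{Step 3: Stein's equation.} To bound the total variation distance it suffices, by $L^1$ approximation under the sum of the two laws, to use test functions $\sum_l1_{E_l}f_l(\eta)$ of the following kind. The events $E_l\in\G_n$ form a finite partition, and $I$ is constant on each of them. The function $f_l$ is smooth with bounded derivatives, $|f_l|\le1$, and it depends on finitely many $\eta_e$ belonging to the intervals in that value of $I$.

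Let $\overline f_l$ be the Gaussian mean of $f_l$, let $(\Pi_t)$ be the Ornstein--Uhlenbeck semigroup, and put $u_l=-\int_0^\infty(\Pi_tf_l-\overline f_l)\D t$. Then $\sum_e(\partial_e^2u_l-\eta_e\partial_eu_l)=f_l-\overline f_l$. Mehler's formula gives the dimension-free bound
\[\Big(\sum_e(\partial_eu_l)^2\Big)^{1/2}\le\int_0^\infty\frac{e^{-t}\,\D t}{\sqrt{1-e^{-2t}}}=\frac\pi2.\]
Apply \eqref{eq:stein} with $G=1_{E_l}$ and $u=\partial_eu_l$, and sum over $e$ and $l$. By the Cauchy--Schwarz inequality,
\[\Big|\sum_l\e\big[\Xi1_{E_l}(f_l-\overline f_l)\big]\Big|\le\frac\pi2\sqrt\nu\ \e\max_{i\le n}\rho^{(i)}.\]
We conclude by \eqref{eq:cut} and \eqref{eq:rho} with $p>1/\gamma$.\qed

\section{Proofs for supremum and local time}\label{app:B}

\subsection{Preliminary bounds}
Here $d=1$ and $b=0$. We write $z_i=\sqrt n\,\Delta_iX$, $\sigma_i=\sigma_{t_{i-1}}$, and $\xi_i$ for $\xi^1_i$. Apply It\^o's formula to $X-y$ and to $\overline X-X$, using the even convex function with second derivative $1_{[-r,r]}$. Its first derivative is bounded by $r$ and vanishes at $0$, and so
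\begin{equation}\label{eq:occ}
\e\int_s^t\big(1_{\{|X_u-y|\le r\}}+1_{\{\overline X_u-X_u\le r\}}\big)\D u\le Cr\sqrt{t-s}.
\end{equation}

Fix $\gamma>0$, small in terms of $H$. Constants in exponents do not depend on $\gamma$. Let $X^\circ_t=X_{t_{i-1}}+\sigma_i(W^1_t-W^1_{t_{i-1}})$ for $t\in J_i$. By \eqref{eq:sob}, Kolmogorov's criterion and Burkholder's inequality with high moments, there are events $\Omega_n$ with $\p(\Omega_n)\to1$ on which, for all $i$ and all $t$ in the closure of $J_i$,
\begin{gather}
|\xi_i|+\|\beta_i\|_\infty\le n^\gamma,\qquad|\sigma_t-\sigma_i|+\sqrt n\,|X_t-X_t^\circ|\le n^{-H+\gamma},\label{eq:good}\\
|\widehat\sigma_{i+1}-\widehat\sigma_i|\le n^{-1/3+3\gamma},\qquad|\widehat\sigma_i-\sigma_i|\le n^{-H/3}\quad\text{if }i>k,\label{eq:good2}
\end{gather}
and all $\sigma_i,\widehat\sigma_i$ lie in a fixed compact interval $S\subset(0,\infty)$. For \eqref{eq:good2} note that the stochastic error of $\widehat\sigma_i^2$ has order $k^{-1/2}$ and its bias has order $(k/n)^H$, up to factors $n^{C\gamma}$. We replace $\widehat\sigma_i$ by its projection on $S$, which changes nothing on $\Omega_n$. Note that $\widehat\sigma_i$ is $\F_{t_{i-1}}$-measurable.

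\subsection{Proof of Theorem~\ref{thm:sup}}
We first bound the time spent near the supremum. If $\overline X_1-X_t\le r$, then $\overline X_t-X_t\le r$ and $\sup_{s\ge t}X_s-X_t\le r$. By the Dambis--Dubins--Schwarz theorem the last event has conditional probability at most $Cr(1-t)^{-1/2}$ given $\F_t$. Apply \eqref{eq:occ} on the intervals $[1-2^{-m},1-2^{-m-1}]$ with $2^{-m}\ge r^2$. For small $r$ this gives
\begin{equation}\label{eq:near}
\e\int_0^11_{\{\overline X_1-X_t\le r\}}\D t\le Cr^2\log(1/r).
\end{equation}
Let $I=\{i\geq 1:X_{t_i}\ge M_n-n^{-1/2+2\gamma}\}$. On $\Omega_n$ the oscillation of $X$ over each $J_i$ is at most $Cn^{-1/2+\gamma}$. Hence \eqref{eq:near} shows that $|I|\le n^{5\gamma}$ with probability tending to $1$. With probability tending to $1$ we also have $\min I>k$, because $\overline X_1>X_0$ a.s. On the exceptional events we redefine $I=\{1\}$.

Define
\[M^\beta=\max_{i\in I}\max_{t\in[0,1]}\Big(X_{t_{i-1}}+\frac{tz_i+\widehat\sigma_i\beta_i(t)}{\sqrt n}\Big),\]
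and let $\widetilde M$ be the same expression with $\widetilde\beta_i$ in place of $\beta_i$. With probability tending to $1$, the intervals outside $I$ contribute neither to $\overline X_1$ nor to the analogue of $\widetilde M$ formed with all intervals. The conditional distribution function of that analogue is $\widehat F_n$, since
\[\p\Big(\max_t\big(tz+s\widetilde\beta_1(t)\big)>u\Big)=e^{-2u(u-z)/s^2},\qquad u\ge z\vee0.\]
Therefore $\sup_x|\p(\widetilde M\le x|\G_n)-\widehat F_n(x)|\cip0$. Moreover, by \eqref{eq:good} and \eqref{eq:good2},
\begin{equation}\label{eq:Mb}
\sqrt n\,|\overline X_1-M^\beta|\le Cn^{-H/3+\gamma}\qquad\text{with probability tending to }1.
\end{equation}
The above law of the bridge maximum has a density bounded by $C(1+|z|)$. So, with probability tending to $1$, the conditional density of $\sqrt n\,\widetilde M$ given $\G_n$ is at most $Cn^{6\gamma}$.

Let $x_n$ and $G$ be $\G_n$-measurable with $|G|\le1$. Theorem~\ref{thm:bridge} allows us to replace $M^\beta$ by $\widetilde M$ jointly with $\G_n$. First, it gives
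\[\p\big(\sqrt n\,|M^\beta-x_n|\le Cn^{-H/3+\gamma}\big)\le Cn^{7\gamma-H/3}+o(1)\to0.\]
Second, combined with this and \eqref{eq:Mb}, it gives
\[\e\big[G\big(1_{\{\overline X_1\le x_n\}}-\widehat F_n(x_n)\big)\big]\to0,\]
uniformly in $G$ and $x_n$. By \S\ref{sec:red} the same holds for a general drift. Take $G$ to be $\A_n$-measurable and $x_n=\widehat F_n^{-1}(j/m)$, $0<j<m$. Since $\widehat F_n$ is continuous, monotonicity and $m\to\infty$ complete the proof.\qed

\subsection{Proof of Theorem~\ref{thm:loc}}
For this theorem $R_n=n^{1/4}(T_n-\widehat L_n)$ is $\A_n$-measurable. By \S\ref{sec:red} it is enough to show that
\begin{equation}\label{eq:goal}
\e[e^{\ii sN_n}|\G_n]\cip e^{-s^2\Sigma/2}.
\end{equation}
Put $y_i=\sqrt n(x-X_{t_{i-1}})$, so that $y_{i+1}=y_i-z_i$, and let $I=\{i:|y_i|\le n^{2\gamma}\}$. Given $\F_{t_{i-1}}$, the process $X$ moves by less than $Cn^{-1/2}$ on $J_i$ with probability at least $1/2$. Hence \eqref{eq:occ} implies
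\begin{equation}\label{eq:count}
\sup_y\e\,\#\{i:|y_i-y|\le1\}\le C\sqrt n,\qquad\e|I|\le Cn^{1/2+2\gamma}.
\end{equation}
In all the sums below, the terms with $i\notin I$ vanish or are $O(n^{-2})$ on $\Omega_n$, and we discard them without comment. Martingales are bounded through their predictable variation, by Lenglart's inequality. We will use repeatedly that, for small $\gamma$,
\begin{equation}\label{eq:small}
\begin{gathered}
n^{C\gamma}|I|\,(n^{-H}+n^{-1/3})=o_\p(n^{1/4}),\\
n^{C\gamma}\sum_{i\in I}|\widehat\sigma_i-\sigma_i|=o_\p(n^{1/2}).
\end{gathered}
\end{equation}
The first relation uses $H>1/4$. The second follows from \eqref{eq:good2} and $k=\lceil n^{1/3}\rceil$.

Call a function of $(y,s,\sigma)\in\R\times S^2$ \emph{regular} if it and its local Lipschitz constant are $O((1+|y|)^{-m})$ for every $m$.

\begin{lemma}\label{lem:poisson}
Let $\psi$ be regular and even in $y$, with $\int\psi(y,s,\sigma)\D y=0$. Then $\sum_i\psi(y_i,\widehat\sigma_i,\sigma_i)=O_\p(n^{1/4+\gamma})$. If also $\psi(y,\sigma,\sigma)=0$, the sum is $o_\p(n^{1/4})$.
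\end{lemma}

\begin{proof}
Let $\widehat\psi$ be the Fourier transform in $y$, and $E(\omega)=e^{-\sigma^2\omega^2/2}$. All derivatives of $\widehat\psi$ in $\omega$ are bounded and Lipschitz in $(s,\sigma)$, and $\widehat\psi$ vanishes to second order at $0$. So $\widehat\psi E/(E-1)$ is the transform of a Schwartz function $F^0$, which is regular. Then $F=F^0-\psi$ is regular and $\widehat F=\widehat\psi/(E-1)$, that is,
\[\e F(y-\sigma\mathcal N,s,\sigma)-F(y,s,\sigma)=\psi(y,s,\sigma).\]
Write $F_i=F(\cdot,\widehat\sigma_i,\sigma_i)$. Our sum equals $\sum_i(F_i(y_i-\sigma_i\xi_i)-F_i(y_i))$ plus a martingale whose increments are bounded by $2\|F_i\|_\infty$. By \eqref{eq:good}, \eqref{eq:good2} and \eqref{eq:small}, replacing $F_i(y_i-\sigma_i\xi_i)$ by $F_{i+1}(y_{i+1})$ costs $o_\p(n^{1/4})$, and then the sum telescopes. The martingale is $O_\p(|I|^{1/2})$ in general. If $\psi$ vanishes for $s=\sigma$, then so does $F$. In that case $\|F_i\|_\infty\le C|\widehat\sigma_i-\sigma_i|$, and the martingale is $o_\p(n^{1/4})$ by \eqref{eq:small}.
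\end{proof}

Let $\Lambda(y,z,s,\beta)$ be the occupation density at $y$ of the path $(tz+s\beta(t))_{t\in[0,1]}$. Its mean over a Brownian bridge $\beta$ is $g_s(y,z)$. Put $\Lambda_i=\Lambda(y_i,\sigma_i\xi_i,\sigma_i,\beta_i)$.

\emph{Step 1: freezing the volatility.} We claim that for Lipschitz $\alpha$,
\begin{equation}\label{eq:freeze}
\sum_i\alpha(\sigma_i)\Lambda_i=\sqrt n\int_0^1\alpha(\sigma_t)\D L_t+o_\p(n^{1/4}).
\end{equation}
Let $l_i$ and $l_i^\circ$ be the semimartingale local times at $x$ accumulated over $J_i$ by $X$ and $X^\circ$. Then $l_i=\int_{J_i}\sigma_t^2\D L_t$ and $\Lambda_i=\sqrt n\,l_i^\circ/\sigma_i^2$. Replacing $\alpha(\sigma_t)\sigma_t^{-2}$ by $\alpha(\sigma_i)\sigma_i^{-2}$ on $J_i$ costs $O_\p(n^{1/2-H+\gamma})$. It remains to bound $\sqrt n\sum_{i\in I}\alpha(\sigma_i)\sigma_i^{-2}(l_i-l_i^\circ)$. By Tanaka's formula,
\[l_i-l_i^\circ=|X_{t_i}-x|-|X^\circ_{t_i}-x|-\int_{J_i}\big({\rm sgn}(X_t-x)\sigma_t-{\rm sgn}(X^\circ_t-x)\sigma_i\big)\D W^1_t.\]
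The boundary terms contribute $O_\p(|I|n^{-H+\gamma})$. On $\Omega_n$ the two signs can differ only when $|X_t-x|\le n^{-1/2-H+\gamma}$. By \eqref{eq:occ}, the stochastic integrals thus contribute a martingale with quadratic variation $O_\p(n^{1/2-H+C\gamma})$. This proves \eqref{eq:freeze}.

\emph{Step 2: the estimator.} Put $r=|y|+|z-y|\ge|z|$. The bound $r\overline\Phi(r)\le\varphi(r)$ gives $g+|\nabla g|\le Ce^{-(r^2-z^2)/2}$ almost everywhere. So $g$ is bounded and Lipschitz, and $g+|\nabla g|\le Ce^{-y^2}$ when $|y|\ge2|z|$. By \eqref{eq:small} we may replace $z_i$ by $\sigma_i\xi_i$ in $\sqrt n\,\widehat L_n$, at a cost of $o_\p(n^{1/4})$. Next consider the differences
\[g_{\widehat\sigma_i}(y_i,\sigma_i\xi_i)-g_{\sigma_i}(y_i,\sigma_i\xi_i).\]
For $i\in I$ their conditional second moments are at most $Cn^{4\gamma}|\widehat\sigma_i-\sigma_i|^2$, so their centred sum is $o_\p(n^{1/4})$. Their conditional means are $\psi(y_i,\widehat\sigma_i,\sigma_i)$, where
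\[\psi(y,s,\sigma)=\e[g_s(y,\sigma\mathcal N)-g_\sigma(y,\sigma\mathcal N)].\]
This function is regular and even, and it vanishes for $s=\sigma$. Its integral is zero because $\int g_s(y,z)\D y=1$. Lemma~\ref{lem:poisson} and \eqref{eq:freeze} now give
\begin{equation}\label{eq:Nn}
-N_n=n^{-1/4}\sum_i\lambda(y_i,\sigma_i\xi_i,\sigma_i,\beta_i)+o_\p(1),
\end{equation}
where $\lambda(y,z,s,\beta)=\Lambda(y,z,s,\beta)-g_s(y,z)$.

\emph{Step 3: reduction to the data and the bridges.} Let $\ep\in(0,1)$, and let $\lambda^\ep$ be the convolution of $\lambda$ in $y$ with a smooth even probability density supported in $[-\ep,\ep]$. For fixed $\ep$ it is bounded, has mean zero in $\beta$, and is Lipschitz in $(y,z,s)$ with constant $C(1+\|\beta\|_\infty)$.

An increment of Brownian local time between two levels within $\ep$ of $y$ has fourth moment $O(\ep^2)$, and it is non-zero with probability $O(e^{-2|y|})$. Hence
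\begin{equation}\label{eq:moll}
\e\big[(\lambda-\lambda^\ep)^2(y,\sigma\mathcal N,\sigma,\widetilde\beta_1)\big]\le C\ep e^{-|y|},\qquad\sigma\in S.
\end{equation}
Since $\beta_i$ is independent of $\F_{t_{i-1}}$ and $\xi_i$, the summands in \eqref{eq:Nn} are martingale differences. The same is true with $\lambda^\ep$ in place of $\lambda$, and with $\widehat\sigma_i$ as the third argument. By \eqref{eq:count} and \eqref{eq:moll}, passing to $\lambda^\ep$ costs at most $C\sqrt\ep$ in $L^2$. Changing the third argument to $\widehat\sigma_i$ then costs $o_\p(1)$, by the second relation in \eqref{eq:small}. Finally, changing $\sigma_i\xi_i$ to $z_i$ costs $o_\p(1)$, by the first. We are left with
\[n^{-1/4}\sum_{i\in I}\lambda^\ep(y_i,z_i,\widehat\sigma_i,\beta_i).\]
With probability tending to $1$ we have $|I|\le n^{1/2+3\gamma}\le n^{2H-\gamma}$. By Theorem~\ref{thm:bridge} we may therefore replace $\beta_i$ by $\widetilde\beta_i$, jointly with $\G_n$.

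\emph{Step 4: the conditional limit.} Given $\G_n$, the new summands are independent, centred and $O(n^{-1/4})$. Their total variance is
\[\Sigma_n=n^{-1/2}\sum_{i\in I}v_\ep(y_i,z_i,\widehat\sigma_i),\qquad v_\ep(y,z,s)=\e[\lambda^\ep(y,z,s,\widetilde\beta_1)^2].\]
Define
\[f_\ep(y,\sigma)=\e v_\ep(y,\sigma\mathcal N,\sigma),\qquad\alpha_\ep(\sigma)=\int f_\ep(y,\sigma)\D y.\]
The function $v_\ep$ is bounded and Lipschitz. By \eqref{eq:small} and a martingale bound, $\Sigma_n=n^{-1/2}\sum_if_\ep(y_i,\sigma_i)+o_\p(1)$. Lemma~\ref{lem:poisson} applies to $f_\ep(y,\sigma)-\alpha_\ep(\sigma)\e g_\sigma(y,\sigma\mathcal N)$. Together with one more martingale bound and \eqref{eq:freeze}, it gives
\begin{align*}
\Sigma_n&=n^{-1/2}\sum_i\alpha_\ep(\sigma_i)\,\e[\Lambda_i|\F_{t_{i-1}}]+o_\p(1)\\
&=n^{-1/2}\sum_i\alpha_\ep(\sigma_i)\Lambda_i+o_\p(1)\ \cip\ \int_0^1\alpha_\ep(\sigma_t)\D L_t.
\end{align*}
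By Lyapunov's estimate the conditional characteristic function of the sum is $e^{-s^2\Sigma_n/2}+o_\p(1)$. By \eqref{eq:moll} and Brownian scaling, $\alpha_\ep(\sigma)\to v^2/\sigma$ uniformly on $S$ as $\ep\downarrow0$. This proves \eqref{eq:goal}.\qed

\section{Proof for volatility functionals}\label{app:C}

We prove Theorem~\ref{thm:vol}, with $b=0$ and the notation of Appendix~\ref{app:A}. Let $\zeta_j$ consist of the first $d$ coordinates of $\xi_j$. Put $\theta(y)=\sigma(y)^\top\nabla f(c(y))\sigma(y)$, so that $\Sigma=2\int_0^1|\theta(Y_t)|^2\D t$. Let $\theta_j=\theta(n\int_{J_{j-1}}Y_t\D t)$, with $\theta_1=\theta(Y_0)$, and
\[N=\frac1{\sqrt n}\sum_j\langle\theta_j,\zeta_j\zeta_j^\top-{\rm Id}\rangle.\]
Both $N$ and $N_n$ are sums of martingale differences, and $\|N-N_n\|_2\le Cn^{-H}$ by \eqref{eq:sob}. We may thus work with $N$.

\subsection{Directions in which the volatility can move}
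Let $\mu$ be an adapted $\R^{d_1}$-valued step process, with deterministic jump times and bounded values in $\mathbb D^\infty$, whose first $d$ coordinates vanish. Define the bounded continuous adapted processes
\[\overline h_t=\int_0^tK(t-s)\mu_s\D s,\qquad S_t=\sigma_t^{-1}\sigma'(Y_t)[\overline h_t],\]
\[\vartheta_t=\tfrac12(S_t+S_t^\top)=\tfrac12\sigma_t^{-1}c'(Y_t)[\overline h_t]\sigma_t^{-\top}.\]

\begin{lemma}\label{lem:dense}
Under {\rm(N)}, the process $\theta(Y)$ is a limit in $L^2(\D t\otimes\p)$ of such processes $\vartheta$.
\end{lemma}

\begin{proof}
Titchmarsh's theorem \cite{Ti} states that if the convolution of two integrable functions vanishes on $(0,T)$, and one of them does not vanish a.e.\ on any $(0,\ep)$, then the other vanishes a.e.\ on $(0,T)$. By duality, for each $r<1$ the convolutions of $K_l$ with deterministic step functions supported in $(r,1]$ are dense in $L^2(r,1)$. Multiply them by bounded $\F_r$-measurable variables in $\mathbb D^\infty$ and take sums. We see that $\overline h$ can approximate $\sum_l\pi_l(t)u_l$ for arbitrary adapted $\pi_l\in L^2(\D t\otimes\p)$. By (N), the equation
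\[\tfrac12\sum_l\pi_l(t)\,\sigma_t^{-1}c'(Y_t)[u_l]\sigma_t^{-\top}=\theta(Y_t)\]
has an adapted solution $(\pi_l)$, for instance the one of minimal norm. Set it to zero where its norm exceeds a constant, and let the constant tend to infinity.
\end{proof}

\subsection{The perturbation}
Fix $\mu$, and let $\mu_j,\overline h_j,S_j,\vartheta_j$ denote values at time $t_{j-1}$. We want to move $Y$ in the direction $\overline h$ while keeping the observations of $X$ fixed. This forces a rescaling of $\zeta_j$, given by the field $\overline w_j=(-S_j\zeta_j,0)$. Define bounded $\F_{t_{j-1}}$-measurable matrices $B_j$ by
\[B_j\xi_j=a_j\overline w_j+a_j'[\overline h_j]\xi_j,\]
with $B_j=0$ for $j\le0$. By triangularity, the first $d$ coordinates of $B_j\xi_j$ vanish. The remaining ones describe an unwanted motion of the hidden coordinates, caused in part by leverage. Cancelling it at once would change $\delta(w)$ to leading order. We cancel it gradually, over the next $m=\lceil\sqrt n\rceil$ intervals:
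\[q_j=B_j\xi_j+r_j,\qquad r_j=\frac{\mu_j}{\sqrt n}-\frac1m\sum_{l=j-m}^{j-1}B_l\xi_l.\]
The first $d$ coordinates of $q_j$ vanish. The variable $r_j$ is $\F_{t_{j-1}}$-measurable, and $\|r_j\|_p\le Cm^{-1/2}$.

The sequence $h$ in Lemma~\ref{lem:lift} is now
\begin{gather*}
h_i=\frac1n\sum_{j<i}K(t_i-t_j)\mu_j+\frac1{\sqrt n}\sum_{l<i}k_{il}B_l\xi_l,\\
k_{il}=K(t_i-t_l)-\frac1m\sum_{\substack{l<j\le l+m\\ j<i}}K(t_i-t_j).
\end{gather*}
The first term is a Riemann sum, equal to $\overline h_i+o(1)$ uniformly. By (A3),
\[|k_{il}|\le C\begin{cases}(t_i-t_l)^{H-1/2}+(m/n)^{H-1/2},&i-l\le2m,\\ (m/n)(t_i-t_l)^{H-3/2},&i-l>2m.\end{cases}\]
The second term is a martingale sum, so its squared $L^p$ norm is at most $Cn^{-1}\sum_l|k_{il}|^2\le C(m/n)^{2H}$. Hence $\max_i\|h_i-\overline h_i\|_p\to0$. Furthermore,
\[w_j^\circ=\overline w_j+a_j^{-1}\big(r_j-a_j'[h_j-\overline h_j]\xi_j\big),\]
and $[q]_p+[\nabla q]_p+[h]_p\le C\sqrt n$. The field $w$ of Lemma~\ref{lem:lift} therefore satisfies
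\begin{equation}\label{eq:wbar}
[w-\overline w]_p+[\nabla(w-\overline w)]_p=o(\sqrt n),\qquad\int_0^1\|\partial_wY_t-\overline h_t\|_p^2\,\D t\to0.
\end{equation}

Put
\[N(\vartheta)=\frac1{\sqrt n}\sum_j\langle\vartheta_j,\zeta_j\zeta_j^\top-{\rm Id}\rangle,\qquad\Sigma(\vartheta)=2\int_0^1\langle\theta(Y_t),\vartheta_t\rangle\D t.\]
We claim that, in $L^1$,
\begin{equation}\label{eq:three}
\frac{\delta(w)}{\sqrt n}+N(\vartheta)\to0,\qquad\partial_wQ\to\Sigma(\vartheta),\qquad\frac{\partial_wN}{\sqrt n}\to-\Sigma(\vartheta).
\end{equation}
The first claim follows from $\delta(\overline w)=-\sqrt n\,N(\vartheta)$, \eqref{eq:ibp} and \eqref{eq:wbar}. The second follows from \eqref{eq:wbar} and $\partial_wQ=\int_0^1\langle\nabla f(c_t),c'(Y_t)[\partial_wY_t]\rangle\D t$. For the third, write
\[\frac{\partial_wN}{\sqrt n}=\frac2n\sum_j\langle\theta_j,(\partial_w\zeta_j)\zeta_j^\top\rangle+\frac1n\sum_j\langle\partial_w\theta_j,\zeta_j\zeta_j^\top-{\rm Id}\rangle.\]
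The variables $\partial_w\theta_j$ are $\F_{t_{j-1}}$-measurable, and $[\partial_w\theta]_2\le C\sqrt n$ by \eqref{eq:wbar}. So the last term is $O(n^{-1/2})$ in $L^2$. In the first sum $\partial_w\zeta_j$ consists of the first $d$ coordinates of $w_j$, and by \eqref{eq:wbar} it may be replaced by $-S_j\zeta_j$. The law of large numbers for martingale differences then gives the limit $-2\int_0^1\langle\theta(Y_t),S_t\rangle\D t=-\Sigma(\vartheta)$.

\subsection{Conclusion}
Let $G$ be a smooth function of the observations of $X$, with bounded derivatives and $|G|\le1$. Let $\Psi_n$ be as in \S\ref{sec:red}, and put
\[F=\Xi\,G\,\Psi_n\exp\big(\ii sN-\ii\lambda(\sqrt n\,Q+N)\big).\]
On $\{\Xi\ne0\}$ we have $\partial_wz_j=q_j$. Hence $\Xi\,\partial_wG=0$, and
\[n^{-1/2}\|\Xi\,\partial_w\Psi_n\|_2\le\frac Cn\max_i\Big\|\sum_{j\le i}q_j\Big\|_2\le Cm^{-1/2}\to0.\]
Also $\|\partial_w\Xi\|_2\to0$ by \eqref{eq:cut}. By \eqref{eq:three}, the derivative of $\sqrt n\,Q+N$ along $w$ is $o(\sqrt n)$ in $L^1$. Dividing $\e[\partial_wF]=\e[F\delta(w)]$ by $\sqrt n$, we obtain
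\[\e\big[(N(\vartheta)-\ii s\Sigma(\vartheta))F\big]\to0.\]
The error bound does not involve the derivatives of $G$. The convergence is thus uniform over all $\A_n$-measurable $G$ with $|G|\le1$, and by \eqref{eq:cut} the factor $\Xi$ can be removed. Since
\[\|N-N(\vartheta)\|_2^2\to2\,\e\int_0^1|\theta(Y_t)-\vartheta_t|^2\D t,\]
Lemma~\ref{lem:dense} allows us to replace $N(\vartheta)$ and $\Sigma(\vartheta)$ by $N$ and $\Sigma$. As $N$ is bounded in $L^2$, we may also replace $\Psi_n$ by any bounded $\Psi$.

Now take arbitrary sequences $T_n$ and $G_n$ as in \eqref{eq:CB}, and absorb $e^{\ii\lambda\sqrt nT_n}$ in $G$. With $U_n=G_ne^{\ii\lambda(\sqrt n(T_n-Q)-N)}$ we have shown that
\begin{equation}\label{eq:final}
\e\big[\Psi U_n(N-\ii s\Sigma)e^{\ii sN}\big]\to0\qquad\text{for all $s$ and all bounded }\Psi.
\end{equation}
Fix $s_0$ and consider $\psi_n(s)=\e[\Psi U_ne^{\ii sN+(s^2-s_0^2)\Sigma/2}]$. The variable $\Sigma$ is bounded. So the derivatives $\psi_n'$ are bounded on compact sets, uniformly in $n$, and they tend to $0$ pointwise by \eqref{eq:final}. Hence $\psi_n(s_0)-\psi_n(0)\to0$, which is \eqref{eq:CB}.\qed

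\end{document}
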